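# Superstrata with Arbitrary Profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth, horizonless D1-D5-P solutions of six-dimensional $\mathcal N=1$ supergravity with two tensor multiplets. Their Kaluza-Klein monopole charge lies along any finite number of disjoint closed curves in $\mathbb R^4$, with arbitrary and independent shapes. Every such configuration supports infinitely many momentum waves at each frequency. We prove that any superposition of these waves, of any amplitude, has a fully back-reacted completion that is $C^\infty$ and has a global time function. The solutions can be asymptotically flat or asymptotic to $AdS_3\times S^3$. The back-reaction, including all the coiffuring conditions, reduces to two Poisson equations, and causality follows from a maximum principle. For a single round profile this proves the regularity of general multi-mode superstrata.

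## 1 Introduction

The supersymmetric solutions of six-dimensional supergravity [1] obey a linear system once the base geometry has been chosen [2,3]. Much of the interest in this system comes from the conjecture [4] that it contains *superstrata*. These are smooth three-charge geometries that generalize the two-charge supertubes of arbitrary shape [5] and depend on functions of at least two variables.

Niehoff, Vasilakis and Warner [6] solved the linear system for any number of three-charge superthreads with independent shapes, and smeared these into supersheets (see also [7]). Their solutions have no Kaluza-Klein monopole (KKM) and are singular at the sources. They left open the problem of placing KKM charge along the profile so as to make the geometry regular.

Regularity has since been achieved, but only for special shapes. The superstrata of [8–12] are waves on a *round* supertube, and there are extensions to orbifolds and to certain elliptical deformations [13]. Asymptotically flat versions are known for single modes [9] and for the $(1,m,n)$ family [14]. Even for the round supertube the general multi-mode problem is not settled. Smoothness requires "coiffuring," in which one tensor field is tuned to quadratic expressions in another. Heidmann and Warner [11] showed how to coiffure the high-frequency sources, but stressed that their general conclusion rests on examples and is not a theorem. For general profiles there are perturbative solutions [15], solutions with explicit string sources [16], and travelling waves polarized along the internal torus, which are fixed by functions of one variable at infinity [17].

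In this paper we obtain arbitrary shapes and smoothness together. We take any number of KKM loops with independent profiles, add an arbitrary regular tensor wave, and solve for the complete back-reaction. There is no assumption of symmetry or of small amplitude, and closed timelike curves (CTC's) are excluded everywhere. To our knowledge these are the first superstrata on general supertube profiles. As in [8–12], we use a second tensor multiplet and the KKM locus does not move with the wave. The solutions are determined by Poisson equations that we prove to be uniquely solvable; we do not have them in closed form.

We borrow two ideas from instanton physics. One is the construction of Dirac zero modes from the scalar Green function in a self-dual field [18], which is related to the prepotentials of [19]. The other is the 't Hooft connection of a harmonic function, familiar from the five-brane geometry [20].

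Section 2 presents the solutions and proves that they are smooth and causal. Section 3 constructs the waves for a general profile and then specializes to the round supertube.

## 2 Solving the BPS equations

### 2.1 The BPS equations

The metric is

$$ds^2=-\frac{2}{\sqrt{\mathcal P}}\,\eta\,\Big(du+\omega+\tfrac12\mathcal F\,\eta\Big)+\sqrt{\mathcal P}\,|dx|^2,\qquad \eta\equiv dv+\beta,\qquad \mathcal P\equiv Z_1Z_2-Z_4^2 .\tag{2.1}$$

The base is flat $\mathbb R^4$, with $\varepsilon_{1234}=1$ and $R\equiv|x|$. The form $\beta$ is independent of $v$, and $b\equiv d\beta$ is self-dual. We choose the unit of length so that $v$ has period $4\pi$ at fixed time $\tau\equiv u+v$. A dot over a symbol denotes $\partial_v$, and $\langle\,\cdot\,\rangle$ is the average over $v$. We write $D_m=\partial_m-\beta_m\partial_v$ and $D^2=D_mD_m$.

We use the BPS equations of [3] in the conventions of [11], written in components. Each of the pairs $(Z,\Theta)=(Z_1,\Theta_2),(Z_2,\Theta_1),(Z_4,\Theta_4)$ satisfies

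$$D_m\dot Z+D_n\Theta_{mn}=0,\qquad D^2Z=\tfrac12\Theta_{mn}b_{mn},\qquad \Theta=*\Theta ,\tag{2.2}$$

and the remaining equations are

$$(1+*)D\omega+\mathcal F\,b=Z_1\Theta_1+Z_2\Theta_2-2Z_4\Theta_4,\tag{2.3}$$

$$-D_m\big(\dot\omega_m-\tfrac12D_m\mathcal F\big)=\ddot{\mathcal P}-\big(\dot Z_1\dot Z_2-\dot Z_4^2\big)-\tfrac12*\big(\Theta_1\wedge\Theta_2-\Theta_4\wedge\Theta_4\big).\tag{2.4}$$

Since $[D_m,D_n]=-b_{mn}\partial_v$, the divergence of the first equation in (2.2) is the $v$-derivative of the second. The second is therefore automatic when $\langle\Theta\rangle=0$ and $\langle Z\rangle$ is harmonic.

It is convenient to use quaternions, with $e_m=(\mathbf i,\mathbf j,\mathbf k,1)$ and $p\cdot p'={\rm Re}(\bar p\,p')$. We will repeatedly need

$$e_m\,p\,\bar e_m=\bar e_m\,p\,e_m=4\,{\rm Re}\,p,\qquad \bar e_m\,p\,\bar e_m=-2\bar p .\tag{2.5}$$

Identify a one-form $W$ with $W_me_m$, and a self-dual form $\Theta$ with $\Theta_{14}\mathbf i+\Theta_{24}\mathbf j+\Theta_{34}\mathbf k$. Define the Dirac operators $\mathbb D=e_mD_m$ and $\mathbb D^\dagger=-\bar e_mD_m$. The skew part of $\bar e_me_n$ is self-dual and that of $e_m\bar e_n$ is anti-self-dual, and one has

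$$\mathbb D\mathbb D^\dagger=-D^2,\qquad \mathbb D^\dagger W=-D_mW_m+(1+*)DW,\qquad \mathbb D(\dot Z+\Theta)=e_m(D_m\dot Z+D_n\Theta_{mn}).\tag{2.6}$$

In particular $\mathbb Db=0$.

We take $\Theta_1=0$, with $Z_2$ harmonic and independent of $v$, and set

$$\Psi_1\equiv\dot Z_1+\Theta_2,\qquad \Psi\equiv\Psi_4\equiv\dot Z_4+\Theta_4,\qquad k\equiv\omega+\beta,\qquad f\equiv2-\mathcal F .\tag{2.7}$$

If $\langle\Psi_I\rangle=0$ and the $\langle Z_I\rangle$ are harmonic, all the BPS equations follow from

$$\mathbb D\Psi_1=\mathbb D\Psi=0,\qquad -D^2f=2|\Psi|^2,\qquad \mathbb D^\dagger k=Z_2\Psi_1-2Z_4\Psi+f\,b .\tag{2.8}$$

Indeed, the imaginary part of the last equation is (2.3). Its real part is $D_mk_m=-\dot{\mathcal P}$, which is the analogue of the gauge used in [6]. In this gauge (2.4) becomes the equation for $f$.

### 2.2 The new solutions

Let $\gamma\subset\mathbb R^4$ be a finite union of disjoint, smooth, embedded closed curves $F(\sigma)$, with arc length $\sigma$ and unit tangent $T$. Let $\rho$ be the distance to $\gamma$. Choose smooth densities $n_2>0$ and $n_4$ on $\gamma$, with $\oint n_4\,d\sigma=0$. Let $h=1$ for flat asymptotics and $h=0$ for $AdS_3\times S^3$ asymptotics. As in [5], define

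$$I[n]\equiv\frac1\pi\oint_\gamma\frac{n(\sigma)\,d\sigma}{|x-F(\sigma)|^2},\qquad Z_2=h+I[n_2],\qquad A=I[T],\qquad b=(1+*)dA=\mathbb D^\dagger A .\tag{2.9}$$

Each curve carries one unit of KKM charge. The $v$-circle shrinks on $\gamma$, and the circle bundle together with $\gamma$ forms a smooth five-manifold, $M$, which is described in Section 2.3.

By a *wave* we mean a solution of $\mathbb D\Psi=0$ that is smooth off $\gamma$, is $O(R^{-3})$ at infinity, and near $\gamma$ belongs to the class $\mathcal S$ defined in (2.22). The last condition implies $|\Psi|=O(\rho^{-1/2})$. Estimates at infinity are always understood to be preserved by $\partial_v$ and to gain a power of $1/R$ under $\partial_m$.

Every wave has $\langle\Psi\rangle=0$. This is because the components of $\langle\Psi\rangle$ are harmonic, decay at infinity and are $o(1/\rho)$ at $\gamma$, so the maximum principle bounds them by an arbitrarily small multiple of $I[1]$. We may therefore use the zero-average primitive $\partial_v^{-1}$.

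Given a wave, define

$$Z_4=I[n_4]+\partial_v^{-1}{\rm Re}\,\Psi,\qquad \Theta_4={\rm Im}\,\Psi,\qquad \lambda\equiv\frac{Z_4}{Z_2},\qquad V\equiv\frac{A}{Z_2},\qquad a\equiv\mathbb D\log Z_2 .\tag{2.10}$$

Now solve, in order, the two linear equations

$$-D^2f=2|\Psi|^2,\qquad f\to2\ \text{ at infinity},\tag{2.11}$$

$$\mathbb D\big(Z_2^{-1}\mathbb D^\dagger w\big)=-\mathbb D\big(2\lambda\Psi+(\mathbb D^\dagger f)V\big),\qquad |w|^2/Z_2\to0\ \text{ at infinity}.\tag{2.12}$$

The rest of the solution is

$$k=fA+w,\qquad \Psi_1=Z_2^{-1}\mathbb D^\dagger w+2\lambda\Psi+(\mathbb D^\dagger f)V,\tag{2.13}$$

$$Z_1=h+I[n_1]+\partial_v^{-1}{\rm Re}\,\Psi_1,\qquad \Theta_2={\rm Im}\,\Psi_1,\qquad n_1=\frac{f|_\gamma+n_4^2}{n_2}.\tag{2.14}$$

Equation (2.12) says that $\mathbb D\Psi_1=0$. The last equation of (2.8) follows from (2.13), since $\mathbb D^\dagger(fA)=fb+(\mathbb D^\dagger f)A$. Thus, once $\Psi_1$ is known to be a wave, all the BPS equations hold. The expression for $\Psi_1$ takes the place of the mode-by-mode coiffuring conditions.

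Our result is the following.

> *For every choice of $\gamma,n_2,n_4,h$ and every wave $\Psi$, equations (2.11) and (2.12) have unique solutions with $f$ smooth on $M$ and $w$ in the class $\mathcal E$ of (2.22), and $\Psi_1$ is a wave. The resulting metric, scalars and three-form field strengths are $C^\infty$ on $\mathbb R_\tau\times M$. The gradient of $\tau$ is everywhere timelike and there is no horizon. For every $\gamma$ and every positive integer $p$, the waves of frequency $p/2$ in $v$ form an infinite-dimensional space.*

For $\Psi=0$ these are the two-charge solutions of [5].

What makes the construction work is that (2.12) is a Poisson equation for the 't Hooft connection of $Z_2$:

$$\nabla_mw\equiv D_mw-\tfrac12a\,\bar e_m w,\qquad \nabla_m\nabla_mw=D^2w-a\,\bar e_mD_mw=-Z_2\,\mathbb D\big(Z_2^{-1}\mathbb D^\dagger w\big).\tag{2.15}$$

The terms without derivatives of $w$ cancel because $a\bar e_ma\bar e_m=-2|a|^2$ and, $Z_2$ being harmonic, $(\partial_ma)\bar e_m=-|a|^2$. This connection preserves the norm $|w|^2/Z_2$.

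### 2.3 The near-tube geometry

To solve differential equations across $\gamma$ we need the local structure to all orders in $\rho$. Along a segment of $\gamma$ choose a parallel normal frame, represented by unit quaternions $l(\sigma)$ and $r(\sigma)$. Then

$$x=F+l\,\xi\,r,\quad T=lr,\quad l'=\tfrac12l\kappa,\quad r'=\tfrac12\kappa r,\quad dx=l\,(N d\sigma+d\xi)\,r,\quad N\equiv1-\kappa\cdot\xi ,\tag{2.16}$$

where the normal displacement $\xi$ and the curvature $\kappa(\sigma)$ are imaginary quaternions. Introduce a quaternionic Hopf coordinate $z$:

$$\xi=z\mathbf i\bar z,\quad \rho=|z|^2,\quad \vartheta\equiv2(z\mathbf i)\cdot dz,\quad \vartheta_\pm\equiv Nd\sigma\pm\vartheta,\quad y\equiv lz,\quad q\equiv\bar rz .\tag{2.17}$$

The circle acts by $z\to ze^{\mathbf iv/2}$, and $\vartheta/\rho$ is the Hopf connection, with curvature $*_3d(1/\rho)$. From $d\xi-\vartheta=2\,dz\,\mathbf i\bar z$, $\ d\xi+\vartheta=2z\mathbf i\,d\bar z$ and $T=y\bar q/\rho$ one finds

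$$dx=\epsilon\,\bar q=y\,\tilde\epsilon,\qquad \epsilon\equiv2l\,dz\,\mathbf i+\frac{\vartheta_+}{\rho}\,y,\qquad \tilde\epsilon\equiv2\mathbf i\,d\bar z\,r+\frac{\vartheta_-}{\rho}\,\bar q .\tag{2.18}$$

Near $\gamma$, "smooth" will mean $C^\infty$ in $(\sigma,z)$.

**The potentials.** There are functions $B_1,B_2$, smooth in $x$, such that

$$I[n]=\frac{n(\sigma)}{\sqrt N\,\rho}+\rho B_1+B_2 .\tag{2.19}$$

To see this, use the Morse lemma to write $|x-F(\sigma')|^2=\rho^2+t^2$, where $t(\sigma',x)$ is smooth and $\partial t/\partial\sigma'=\sqrt N$ at $t=0$. Only a small interval $|t|<t_0$ contributes to the singularity. There the even part of $n\,\partial\sigma'/\partial t$ is a smooth function $m(t^2,x)$, which we extend smoothly to negative values of its first argument. Subtracting $m(-\rho^2,x)$ from it leaves a smooth integrand. The subtracted term multiplies $\int dt/(\rho^2+t^2)=\pi/\rho-(2/\rho)\arctan(\rho/t_0)$, whose last term is smooth in $\rho^2$. This gives (2.19).

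**The fibration.** The connection $\eta-A$ has curvature $*dA$. We put it in radial gauge with respect to $E=\xi\cdot\partial_\xi$. By (2.19), the singular part of the one-form $A$ is $\sqrt N\,d\sigma/\rho$. Since $i_E*(d\rho\wedge\,\cdot\,)=0$,

$$i_E*dA=-\frac{\kappa\cdot(\xi\times d\xi)}{2N^{3/2}\rho}+\text{smooth}=\big(EN^{-1/2}\big)\frac\vartheta\rho+\text{smooth}.$$

Here we used $\xi\times d\xi=-\xi\vartheta-2\rho\,{\rm Im}(z\,d\bar z)$, and the smooth remainders vanish at $z=0$. The pull-back of $*dA$ by $\xi\to t\xi$ tends to $d(\vartheta/\rho)$ as $t\to0$. Integrating along the rays therefore gives $\eta-A=N^{-1/2}\vartheta/\rho+\text{smooth}$, and so

$$\eta=\frac{\vartheta_+}{\sqrt N\rho}+\text{smooth},\qquad \tilde\eta\equiv2A-\eta=\frac{\vartheta_-}{\sqrt N\rho}+\text{smooth}.\tag{2.20}$$

Two such charts are related linearly in $z$, so they define the smooth manifold $M$.

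The forms $\theta\equiv\rho\eta$ and $\tilde\theta\equiv\rho\tilde\eta$ are smooth and equal $d\sigma$ on $\gamma$. Their kernels, $H$ and $\tilde H$, are thus smooth distributions. Away from $\gamma$ they are spanned by $D_m$ and by $\tilde D_m\equiv D_m+2A_m\partial_v$ respectively. By (2.20), $\vartheta_+/\rho$ is smooth on $H$ and $\vartheta_-/\rho$ is smooth on $\tilde H$. Hence $\epsilon$ and $\tilde\epsilon$ are smooth coframes for $H$ and $\tilde H$. In terms of the dual frames, $X_\mu$ and $\tilde X_\mu$,

$$e_m\otimes D_m=\rho^{-1}e_\mu\bar q\otimes X_\mu,\qquad e_m\otimes\tilde D_m=\rho^{-1}ye_\mu\otimes\tilde X_\mu .\tag{2.21}$$

On $\gamma$ one has $d\theta=d\vartheta$, which is non-degenerate on $H$. The $X_\mu$ and their commutators therefore span the tangent space near $\gamma$.

**The boundary conditions.** Let $C$ denote the smooth quaternion-valued functions near $\gamma$, and define

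$$\mathcal S\equiv\rho^{-1}q\,C,\qquad \mathcal E\equiv\rho^{-1}y\,C,\qquad \mathcal N\equiv\rho^{-1}y\,C\,\bar q .\tag{2.22}$$

Clearly $\mathbb D^\dagger C\subset\mathcal S$ and $\mathcal N\mathcal S\subset\mathcal E$. We need three further properties of these classes.

First, for a smooth real function $g$,

$$\mathbb Dg\in\mathcal N\quad\Longleftrightarrow\quad g=g_0(\sigma)+\rho\times\text{smooth}.\tag{2.23}$$

The implication from right to left follows from $\mathbb D\sigma=y\bar q/(N\rho)$, $\ \mathbb D\rho=y\mathbf i\bar q/\rho$ and $C\bar q\subset\mathcal N$.

Conversely, if $\mathbb Dg\in\mathcal N$ then $\rho\,\mathbb D\rho\cdot\mathbb Dg$ is a smooth multiple of $\rho$. This expression is the derivative of $g$ along $\frac12z\cdot\partial_z-A(E)\partial_v$. That vector field preserves multiples of $\rho$. Since $A(E)=O(\rho)$, it multiplies a Taylor term of degree $d$ in $z$ by $d/2$, up to terms of higher degree. By induction on $d$, the Taylor series of $g-g|_{z=0}$ is divisible by $|z|^2$. Borel's lemma then shows that the function itself is divisible.

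Second,

$$\nabla_{X_\mu}\mathcal E\subset\mathcal E,\qquad \tilde\nabla_{\tilde X_\mu}\bar{\mathcal S}\subset\bar{\mathcal S},\qquad\text{where}\quad\tilde\nabla_m\phi\equiv\tilde D_m\phi-\tfrac12\phi\,\bar e_ma .\tag{2.24}$$

Since $\mathcal E=\bar y^{-1}C$, the first statement means that $d\bar y+\frac12\bar y\,a\,d\bar x$, restricted to $H$, lies in $C\bar y$. Let $\simeq$ denote equality on $H$ modulo $C\bar y$, and note that $\rho\simeq0$. By (2.19),

$$a=-\frac{y\mathbf i\bar q}{\rho^2}+\mathbb Dg,\qquad g\equiv\log(\rho Z_2)=\log n_2(\sigma)-\tfrac12\log N+\rho g_1,$$

with $g_1$ smooth and independent of $v$. On $v$-independent functions $D_m=\tilde D_m$, so $\bar y\,\mathbb Dg$ and $\bar y\,\mathbb Dg_1$ are smooth by (2.21). The three contributions are

$$d\bar y=d\bar z\,\bar l-\tfrac12\bar z\kappa\bar l\,d\sigma,\qquad -\frac{\mathbf i\bar q\,d\bar x}{2\rho}=-\tfrac12\mathbf i\,\bar\epsilon\simeq-d\bar z\,\bar l,$$

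$$\tfrac12\bar y(\mathbb Dg)\,d\bar x\simeq N\bar y(\mathbb Dg)\bar T\,d\sigma\simeq\tfrac12\bar z\kappa\bar l\,d\sigma .$$

In the last line we used $d\bar x\simeq\bar T\vartheta_-\simeq2N\bar Td\sigma$. Only the term $l\kappa r/(2N)$ of $\mathbb Dg$ survives there, because $\bar yT\bar T=\bar y$ and $\bar y(\mathbb D\rho)\bar T=\mathbf i\bar y$. The three contributions sum to zero, as required.

The second statement of (2.24) is the same computation with all products reversed. On $\tilde H$, modulo $qC$, the three contributions to $dq+\frac12d\bar x\,a\,q$ are $\bar r\,dz-\frac12\bar r\kappa z\,d\sigma$, $\ -\bar r\,dz$ and $\frac12\bar r\kappa z\,d\sigma$. These again sum to zero.

By (2.5), $\mathbb D^\dagger w=-\bar e_m\nabla_mw+\bar aw$, where $\bar a=q\mathbf i\bar y/\rho^2-\mathbb D^\dagger g$. Since $Z_2^{-1}$ is a smooth multiple of $\rho$, (2.21) and (2.24) give

$$Z_2^{-1}\mathbb D^\dagger\mathcal E\subset\mathcal S .\tag{2.25}$$

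Third, if $\Psi_I$ is a wave and $Z_I=\text{const}+I[n_I]+\partial_v^{-1}{\rm Re}\,\Psi_I$, then

$$Y_I\equiv\mathbb D(Z_I/Z_2)+V\bar\Psi_I\in\mathcal N .\tag{2.26}$$

For $\langle Y_I\rangle$ this follows from (2.19) and (2.23). For the oscillating part, $\mathbb D\Psi_I=0$ gives $\mathbb D\,{\rm Re}\,\Psi_I=\frac12\mathbb D\bar\Psi_I$, so that

$$Z_2\dot Y_I=\tfrac12e_m\tilde D_m\bar\Psi_I-a\,{\rm Re}\,\Psi_I=\tfrac12e_m\tilde\nabla_m\bar\Psi_I .$$

Thus $\dot Y_I\in\mathcal N$ by (2.21) and (2.24). Finally, $\partial_v^{-1}$ is a weighted integral over the circle action, and this action preserves $\mathcal N$.

### 2.4 The Poisson equations

We will use the following minimum principle. Suppose that $g$ is bounded below near $\gamma$, and that $D^2g\le0$ off $\gamma$ in a ball $R\le R_0$ containing $\gamma$. Then $g\ge\min_{R=R_0}g$ in the ball. Indeed, for $\delta>0$ the function $g+\delta(Z_2-R^2)$ tends to $+\infty$ on $\gamma$ and has strictly negative $D^2$. It therefore has no interior minimum, and one can let $\delta\to0$.

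Both (2.11) and (2.12) have the form

$$-\nabla_m\nabla_m\chi=j ,\tag{2.27}$$

where $\nabla$ is a $v$-invariant, norm-preserving connection along $H$ on a smooth bundle over $M$. For $\chi=f-2$ it is the trivial connection. For $\chi=w$ the smooth sections near $\gamma$ are the elements of $\mathcal E$, the norm is $|w|^2/Z_2$, and the connection is smooth by (2.24). We now show that if $j/Z_2$ is a smooth section and $j=O(R^{-6})$ in this norm, then (2.27) has exactly one smooth solution that vanishes at infinity.

**Existence and uniqueness.** Let $\|\cdot\|$ be the $L^2$ norm for the measure $d^4x\,dv$. For $\chi$ compactly supported away from $\gamma$, expanding $\|\nabla_m\chi-\frac12a_m\chi\|^2\ge0$ and using $\partial_ma_m=-|a|^2$ gives the first of the Hardy inequalities

$$\big\|\,|a|\,\chi\big\|\le2\|\nabla\chi\|,\qquad \|\chi/R\|\le\|\nabla\chi\| .\tag{2.28}$$

The second follows on replacing $Z_2$ by $R^{-2}$. Since $|a|\sim1/\rho$ near $\gamma$, the source $j$ is a bounded functional on the completion of these sections in the norm $\|\nabla\chi\|$. The Riesz theorem gives a weak solution. A cutoff at $\rho\sim\rho_0$ costs energy $O(\rho_0)$, so the equation also holds weakly across $\gamma$. Uniqueness follows by applying the minimum principle to $-|\chi|^2$ when $j=0$.

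**Smoothness.** Translations in $v$ commute with the problem, so all $v$-derivatives of $\chi$ have finite energy. Off $\gamma$ the operator $D^2+\partial_v^2$ is elliptic, and hence $\chi$ is smooth there.

Near $\gamma$ the measure $\rho^{-1}d^4x\,dv$ is smooth and positive, and $|\nabla_m\chi|^2=\rho^{-1}|\nabla_{X_\mu}\chi|^2$. The equation thus expresses $X_\mu X_\mu\chi$ in terms of $\chi$, $X_\mu\chi$ and a smooth source, with smooth coefficients. We now use the theorem of Hörmander and Rothschild–Stein [21]. It states that if the $X_\mu$ and their commutators span the tangent space, and $X_\mu X_\mu\chi$ has $s$ derivatives along the $X_\mu$ in $L^2_{\rm loc}$, then $\chi$ has $s+2$ such derivatives. Iterating this, component by component, shows that $\chi$ is smooth.

**Fall-off.** Since $\oint T\,d\sigma=0$, we have $A=O(R^{-3})$, and we may take $\beta=O(R^{-3})$. For $h=1$ we also have $a=O(R^{-3})$. For $h=0$, put the origin at the center of the density $n_2$, so that $a=-2x/R^2+O(R^{-3})$. The leading term is pure gauge and is removed by using the unit frame $\sqrt{Z_2}\,x/R$. In every case, then, the connection is $O(R^{-3})$ in a unit frame.

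Finite energy and interior estimates on large annuli give $\chi=O(R^{-1})$. At each $v$ we then have a flat Poisson equation with an $O(R^{-5})$ source, so $\chi=O(R^{-2})$. Repeating this step gives, in the unit frame,

$$\chi=c(v)R^{-2}+O(R^{-3}).\tag{2.29}$$

**Application.** For a wave, $\rho|\Psi|^2$ is smooth and $|\Psi|^2=O(R^{-6})$. So $f$ exists and is smooth, and the minimum principle gives $f\ge2$. Using $\mathbb D\mathbb D^\dagger f=2\bar\Psi\Psi$, equation (2.12) becomes (2.27) with

$$j/Z_2=-2\,Y_4\Psi-(\mathbb DV_m)(\mathbb D^\dagger f)\,e_m .\tag{2.30}$$

By (2.19), $V_m=T_m/n_2+\rho\times\text{smooth}$. Equations (2.23) and (2.26) then place both terms of (2.30) in $\mathcal N\mathcal S\subset\mathcal E$. At infinity (2.30) is $O(R^{-6})$ for $h=1$ and $O(R^{-5})$ for $h=0$, so the norm of $j$ is $O(R^{-6})$ in both cases. Hence $w\in\mathcal E$ exists and is unique.

It follows from (2.13) and (2.25) that $\Psi_1\in\mathcal S$. For $h=1$, (2.29) directly gives $\Psi_1=O(R^{-3})$. For $h=0$ it gives $w=x\,c(v)R^{-4}+O(R^{-4})$, after rescaling $c$. Since $\bar e_m\partial_m(x/R^4)=0$, we again have $\Psi_1=O(R^{-3})$. Thus $\Psi_1$ is a wave, and the BPS equations are solved.

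### 2.5 Regularity

We show in Section 2.6 that $\mathcal P>0$ everywhere, so the only possible singularities are on $\gamma$. There the oscillating parts of $\rho Z_I$ vanish, and (2.14) gives $\rho^2\mathcal P=n_1n_2-n_4^2=f\ge2$. Hence $\rho\sqrt{\mathcal P}$ and the scalars $Z_I/\sqrt{\mathcal P}$ are smooth near $\gamma$.

The bracket in (2.1) equals $d\tau+\frac12f\tilde\eta+w$. From (2.18)–(2.20) and $w\in\mathcal E$,

$$|dx|^2=\vartheta_+\vartheta_-+4\rho|dz|^2=N\theta\tilde\theta+\rho\,g_\perp,\qquad \tfrac12f\tilde\eta+w=\tfrac12N\rho\,\big(f|A|^2+2A\cdot w\big)\,\tilde\theta+\text{smooth}.$$

Here $g_\perp$ is smooth, and on $\gamma$ it restricts to $4|dz|^2$ on $H$. Therefore

$$ds^2=-\frac{2\theta}{\rho\sqrt{\mathcal P}}\Big(d\tau-\tfrac12N\rho K\,\tilde\theta+\text{smooth}\Big)+\rho\sqrt{\mathcal P}\,g_\perp,\qquad K\equiv\mathcal P-2A\cdot w-f|A|^2 .\tag{2.31}$$

This is a smooth Lorentzian metric provided that $\rho K$ is smooth.

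To check this, consider the smooth function

$$K/Z_2^2=Z_1/Z_2-\lambda^2-f|V|^2-2\,V\cdot w/Z_2 .$$

Working modulo $\mathcal N$, and using (2.23), (2.26) and then (2.13), we find

$$\begin{aligned}\mathbb D(K/Z_2^2)&\equiv-V(\bar\Psi_1-2\lambda\bar\Psi)-|V|^2\,\mathbb Df-2\,\mathbb D(V\cdot w/Z_2)\\&=Z_2^{-1}V(D_m\bar w)e_m-2\,\mathbb D(V\cdot w/Z_2)\\&\equiv-Z_2^{-1}\big[(D_mw)\bar Ve_m-2(V\cdot w)\,a\big]=-Z_2^{-1}(\nabla_mw)\bar Ve_m .\end{aligned}\tag{2.32}$$

The last expression lies in $\mathcal N$ by (2.21) and (2.24). By (2.23), $K/Z_2^2$ differs from its value on $\gamma$ by a smooth multiple of $\rho$. That value is $(n_1n_2-n_4^2-f)/n_2^2$, which vanishes by (2.14). Hence $\rho K$ is smooth, and so is the metric.

Up to normalization, the three-form associated with a pair $(Z,\Theta)$ is [22]

$$G=-d\Big[\frac Z{\mathcal P}(du+\omega)\wedge\eta\Big]+*_4DZ+\eta\wedge\Theta .\tag{2.33}$$

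Off $\gamma$ these forms are closed, and their six-dimensional duals are linear combinations of them with coefficients that are smooth functions of the scalars. They therefore solve a first-order linear system with smooth coefficients and principal part $(d,d*_6)$.

The bracket in (2.33) is $\frac12NZ\,\tilde\theta\wedge\theta+\text{smooth}$, which is $O(|z|^{-1})$. Also $D_mZ=O(|z|^{-4})$, $\ \Theta_{mn}=O(|z|^{-1})$, $\ \eta=O(|z|^{-2})$ and $d\xi=O(|z|)$. It follows that the components of $G$ in the coordinates $(\tau,\sigma,z)$, and all their $\sigma$-derivatives, are $O(|z|^{-2})$.

Such a singularity is removable. The surface $z=0$ has codimension four, so the boundary terms vanish and the equations hold across it as distributions. All derivatives of $G$ along $\sigma$ and $\tau$ are locally integrable, so its wave-front set contains only covectors in the span of the $dz$'s. These covectors are spacelike by (2.31), and the system is elliptic on them. By microlocal elliptic regularity, $G$ is smooth.

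### 2.6 The absence of closed timelike curves

Inverting (2.1) gives $g^{\tau\tau}=-(f\mathcal P-|k|^2)/\sqrt{\mathcal P}$. This suggests collecting the metric functions into a vector with a Lorentzian inner product:

$$U\equiv(f,\ k,\ \Pi),\qquad \Pi\equiv\mathcal P/Z_2,\qquad (U,U)\equiv f\,\Pi-|k|^2/Z_2=(fK-|w|^2)/Z_2 .\tag{2.34}$$

The last expression shows that $(U,U)$ is smooth on all of $M$. Since $f\ge2$, it suffices to prove that $(U,U)>0$. This gives both $\mathcal P>0$ and $g^{\tau\tau}<0$, including on $\gamma$.

The inner product is preserved by the connection

$$\hat\nabla_mU\equiv\Big(D_mf,\quad \nabla_mk+\tfrac12f\,e_mb,\quad D_m\Pi+Z_2^{-1}(e_mb)\cdot k\Big).\tag{2.35}$$

Using (2.5), (2.15) and $\mathbb Db=0$, one finds

$$\hat\nabla_m\hat\nabla_mU=\Big(D^2f,\quad -Z_2\,\mathbb D\big[Z_2^{-1}(\mathbb D^\dagger k-fb)\big],\quad D^2\Pi-2Z_2^{-1}\,b\cdot(\mathbb D^\dagger k-fb)\Big).$$

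By (2.8), $Z_2^{-1}(\mathbb D^\dagger k-fb)=\Psi_1-2\lambda\Psi$. By (2.2), $D^2Z_I=2\,b\cdot\Psi_I$, and since $\Pi=Z_1-Z_2\lambda^2$ this gives

$$D^2\Pi=2\,b\cdot(\Psi_1-2\lambda\Psi)-2Z_2|\mathbb D\lambda|^2 .$$

Combining these,

$$-\hat\nabla_m\hat\nabla_mU=J\equiv2\Big(|\Psi|^2,\quad -Z_2(\mathbb D\lambda)\Psi,\quad Z_2|\mathbb D\lambda|^2\Big).\tag{2.36}$$

The source has $(J,J)=0$ and non-negative first and last entries, so it lies on the future light cone. Wherever $U$ is timelike, its length $L=\sqrt{(U,U)}$ therefore obeys

$$L\,D^2L=-(U,J)+\sum_m\Big[(\hat\nabla_mU,\hat\nabla_mU)-L^{-2}(U,\hat\nabla_mU)^2\Big]\le0 .\tag{2.37}$$

Each bracket is non-positive because it is the square of the part of $\hat\nabla_mU$ orthogonal to $U$.

Now replace $(\Psi,n_4)$ by $(s\Psi,sn_4)$, with $0\le s\le1$. By uniqueness, $f-2$, $w$, $\Psi_1$ and $n_1-2/n_2$ are proportional to $s^2$, so $(U,U)$ is continuous on $[0,1]\times M$.

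At $s=0$ we have $n_1n_2=2$, and hence $n_1(\sigma)n_2(\sigma')+n_1(\sigma')n_2(\sigma)\ge4$. It follows that

$$\tfrac12Z_2\,(U,U)=Z_1Z_2-2|A|^2\ \ge\ \frac1{\pi^2}\oint\!\!\oint\frac{|T(\sigma)-T(\sigma')|^2\,d\sigma\,d\sigma'}{|x-F(\sigma)|^2\,|x-F(\sigma')|^2}.$$

The tangent of a closed curve is not constant. The right-hand side is therefore positive, and near $\gamma$ it is bounded below by a positive multiple of $1/\rho$. So $(U,U)>0$ on all of $M$ at $s=0$.

At large $R$, $|k|^2/\mathcal P\to0$ uniformly in $s$, with $\mathcal P>0$. We can thus fix $R_0$ so that, for every $s$, $(U,U)>0$ for $R\ge R_0$ and $L\ge L_0>0$ at $R=R_0$.

Consider the set of $s$ for which $(U,U)>0$ on the compact region $R\le R_0$ of $M$. It is open and contains $0$. For $s$ in this set, (2.37) and the minimum principle give $L\ge L_0$ throughout the region, so the set is also closed. It therefore contains $s=1$. We conclude that $\tau$ is a global time function, and there are no CTC's at any amplitude.

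Finally, any path in $M$ on which $\theta>0$ lifts to a timelike curve if $\tau$ increases fast enough along it. Any two points of $M$ can be joined by such a path. Off $\gamma$ one winds rapidly around the $v$-circle, and one can enter or leave $\gamma$ in a direction close to $\partial_\sigma$. Every point can therefore exchange signals with infinity, and there is no horizon.

### 2.7 Asymptotic charges

At infinity $Z_1\sim h+Q_1/R^2$, $\ Z_2\sim h+Q_5/R^2$, $\ Z_4=O(R^{-3})$ and $\langle\mathcal F\rangle\sim-2Q_P/R^2$. The $v$-average of (2.11) is a flat Poisson equation, and one finds

$$Q_5=\frac1\pi\oint n_2\,d\sigma,\qquad Q_1=\frac1\pi\oint\frac{f+n_4^2}{n_2}\,d\sigma,\qquad Q_P=\frac1{4\pi^2}\int\langle|\Psi|^2\rangle\,d^4x .\tag{2.38}$$

Every non-zero wave thus gives a three-charge solution. On $\gamma$ the function $f$ equals its average, so the regularity condition in (2.14) reads

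$$n_1n_2-n_4^2=2+\frac1{2\pi^2}\int\frac{\langle|\Psi|^2\rangle\,d^4x}{|x-F(\sigma)|^2}.\tag{2.39}$$

This fixes the D1 density at each point of each curve. There is no condition on the shapes or relative positions of the curves.

Waves of large amplitude give scaling solutions. Take $\gamma\to\delta\gamma$, $\ n_{2,4}\to n_{2,4}/\delta$ and $\Psi\to\delta^{-2}\Psi(x/\delta)$. Then $Q_5$ and $Q_P$ are unchanged, and $Q_1$ has a finite, positive limit as $\delta\to0$. Any profile can therefore be made arbitrarily small compared with its charge radii, and the solution remains smooth and causal for every $\delta>0$.

## 3 Superstrata

### 3.1 General waves

It remains to construct the waves. Let $\Phi$ be any smooth quaternion-valued function of $(v,x)$ with compact support away from $\gamma$. By Section 2.4 we can define

$$\Psi=\Phi-\mathbb D^\dagger\chi,\qquad -D^2\chi=\mathbb D\Phi ,\tag{3.1}$$

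with $\chi$ smooth on $M$ and $O(R^{-2})$ at infinity. Then $\mathbb D\Psi=0$, $\ \Psi\in\mathcal S$ and $\Psi=O(R^{-3})$, so $\Psi$ is a wave. This is the zero-mode projection of [18].

We must show that the projection has a large image. We have $\|\mathbb D^\dagger\chi\|^2=\|D\chi\|^2=\int\chi\cdot\mathbb D\Phi$. For $\Phi$ supported close to $\gamma$, (2.28) then gives

$$\|\Psi-\Phi\|\le2\,\big\|\,\mathbb D\Phi/|a|\,\big\|\le3\,\|\rho\,\mathbb D\Phi\| .\tag{3.2}$$

Good trial functions come from the straight tube, for which $l=r=N=1$ and $\eta=\vartheta_+/\rho$. Write $z=z_1+\mathbf jz_2$, with $z_1,z_2$ in the complex plane spanned by $1$ and $\mathbf i$. The horizontal vectors $\partial/\partial z^\mu-\vartheta_\mu\partial_\sigma$ project to $2e_\mu\mathbf i\bar z$ on the base. Using $e_\mu\mathbf i\,\bar e_\mu=0$, one finds

$$\mathbb D\big(\rho^{-1}z\,\Xi\big)=\rho^{-1}\Big[(\partial_{\bar z_1}-\mathbf iz_1\partial_\sigma)+\mathbf j\,(\partial_{\bar z_2}-\mathbf iz_2\partial_\sigma)\Big](\mathbf i\,\Xi).\tag{3.3}$$

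This vanishes for $\Xi=\Xi_1+\Xi_2\,\mathbf j$, where $\Xi_1$ and $\Xi_2$ are holomorphic functions of $z_1$, $z_2$ and $\sigma+\mathbf i\rho$. These are the local counterparts of the two functions of three variables found for the round supertube [11,12]. In particular we have the solutions

$$\Psi_0=\rho^{-1}z\;z_1^{\,j}\,z_2^{\,p-1-j}\;e^{\mathbf i\sigma-\rho}\,c,\qquad 0\le j\le p-1,\tag{3.4}$$

with $c$ a constant quaternion. They have frequency $p/2$ in $v$ and finite norm per unit length.

Let $\Phi$ be $\Psi_0$ times a $v$-independent cutoff at small $\rho$, at large $\rho$ and at large $|\sigma|$. Choose the radial cutoffs so that $\rho$ times their gradient is bounded. They then contribute only the tails of a convergent integral to $\|\rho\,\mathbb D\Phi\|$. A cutoff in $\sigma$ over a length $\ell$ contributes a relative error $O(1/\ell)$. Hence $\|\rho\,\mathbb D\Phi\|/\|\Phi\|$ can be made as small as we please.

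This ratio is invariant under rotations and rescalings of $\mathbb R^4$. Shrink $\Phi$ by a factor $\delta$ and place it at any point of a general $\gamma$. By (2.16) and (2.20), the rescaled geometry on the support of $\Phi$ converges to that of the straight tube as $\delta\to0$. So, for small $\delta$, we can arrange that $3\|\rho\,\mathbb D\Phi\|\le\frac12\|\Phi\|$ in the true geometry.

Now place such functions at any finite number of distinct points, with disjoint supports. Every linear combination obeys the same bound, so by (3.2) it has $\|\Psi\|\ge\frac12\|\Phi\|$. The map (3.1) is therefore injective on their span. It also commutes with translations in $v$. The space of waves of frequency $p/2$ is thus infinite-dimensional, which completes the proof of the result stated in Section 2.2.

The same estimate shows that a wave can be concentrated, in the $L^2$ sense, near any chosen point of any of the curves, with any frequency and any of the polarizations (3.4). Since waves may be superposed freely, they fluctuate independently along $\gamma$ and around the $v$-circle.

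### 3.2 The round superstratum as a special case

Let $\gamma$ be a circle of radius $a_0$, with $n_2$ constant. In this subsection $r$, $\theta$ and $\Sigma=r^2+a_0^2\cos^2\theta$ refer to the spheroidal coordinates of [11]. Our units correspond to $R_y=2\sqrt2$, and $I[1]=2a_0/\Sigma$.

Consider the original and supercharged $(k,m,n)$ modes, as given in Sections 3.2 and 4.1 of [11]. Those with $m=n=0$ are the Fourier modes of $n_4$. Those with $m+n\ge1$ solve $\mathbb D\Psi=0$, are smooth off the ring, and are $O(R^{-3})$ at infinity and $O(\rho^{-1/2})$ at the ring.

These modes also lie in $\mathcal S$. To see this, write $\Psi=\rho^{-1}q\,c$. By (2.21), $\Psi\cdot\mathbb D^\dagger\chi=-\rho^{-1}c\cdot(\bar e_\mu X_\mu\chi)$ for any test function $\chi$. The Dirac equation therefore reads $e_\mu X_\mu c=\text{smooth}\times c$, which is elliptic on the span of the $dz$'s. The function $c$ is bounded. So are its $\sigma$-derivatives, because each mode is a trigonometric polynomial under rotations of the ring. The removability argument of Section 2.5 shows that $c$ is smooth.

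Every finite superposition of these modes is therefore a wave. It follows that every such superposition can be coiffured to give a smooth solution without CTC's, for all values of the Fourier coefficients. This proves the multi-mode regularity anticipated in [11], and extends it to flat asymptotics.

As a check on the normalizations, take the $(1,0,n)$ mode with amplitude $b_0$. Evaluating $|\Psi|^2$ and solving the average of (2.11) gives

$$2\langle|\Psi|^2\rangle=\frac{4n^2a_0^2b_0^2\,r^{2n-2}}{(r^2+a_0^2)^{n+1}\,\Sigma},\qquad \langle f\rangle=2+\frac{b_0^2}{a_0^2}\Big(1-\frac{r^{2n}}{(r^2+a_0^2)^n}\Big),\tag{3.5}$$

in agreement with [9,11]. Since $Q_1=2a_0n_1$ and $Q_5=2a_0n_2$, condition (2.39) becomes

$$\frac{Q_1Q_5}{R_y^2}=a_0^2+\tfrac12b_0^2 ,\tag{3.6}$$

which is the known regularity condition.

## 4 Conclusions

The superthreads and supersheets of [6] allow independent, arbitrary shapes but are singular. The superstrata found since then are smooth but have special shapes. We have shown that one can have both properties: any collection of disjoint, smooth KKM loops supports an infinite-dimensional family of smooth three-charge solutions, with either asymptotics.

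Two steps that are usually carried out mode by mode have a general form. Coiffuring is the Poisson equation (2.12), which is always solvable because its operator is the Laplacian of a norm-preserving connection. Causality follows from (2.36), in which the metric functions form a Lorentzian vector with a future-directed null source.

The construction has definite limits. The KKM locus and $Z_2$ are independent of $v$, and the momentum is carried by the second tensor multiplet. Our family therefore does not contain the $v$-dependent superthreads themselves. Nor have we constructed a KKM whose position is an arbitrary function of two variables, as originally envisaged in [4]. That would require solving the non-linear equations for a $v$-dependent base, and it remains open.

## References

[1] J. B. Gutowski, D. Martelli and H. S. Reall, hep-th/0306235; M. Cariglia and O. A. P. Mac Conamhna, hep-th/0402055.

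[2] I. Bena, S. Giusto, M. Shigemori and N. P. Warner, "Supersymmetric solutions in six dimensions: a linear structure," arXiv:1110.2781.

[3] S. Giusto, L. Martucci, M. Petrini and R. Russo, "6D microstate geometries from 10D structures," arXiv:1306.1745.

[4] I. Bena, J. de Boer, M. Shigemori and N. P. Warner, "Double, double supertube bubble," arXiv:1107.2650.

[5] O. Lunin and S. D. Mathur, hep-th/0109154; O. Lunin, J. Maldacena and L. Maoz, hep-th/0212210; I. Kanitscheider, K. Skenderis and M. Taylor, arXiv:0704.0690.

[6] B. E. Niehoff, O. Vasilakis and N. P. Warner, "Multi-superthreads and supersheets," arXiv:1203.1348.

[7] O. Vasilakis, "Corrugated multi-supersheets," arXiv:1302.1241.

[8] I. Bena, S. Giusto, R. Russo, M. Shigemori and N. P. Warner, "Habemus superstratum!," arXiv:1503.01463.

[9] I. Bena, S. Giusto, E. J. Martinec, R. Russo, M. Shigemori, D. Turton and N. P. Warner, arXiv:1607.03908 and arXiv:1711.10474.

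[10] N. Čeplak, R. Russo and M. Shigemori, "Supercharging superstrata," arXiv:1812.08761.

[11] P. Heidmann and N. P. Warner, "Superstratum symbiosis," arXiv:1903.07631.

[12] P. Heidmann, D. R. Mayerson, R. Walker and N. P. Warner, "Holomorphic waves of black hole microstructure," arXiv:1910.10714.

[13] M. Shigemori, "Superstrata on orbifolded backgrounds," arXiv:2212.13388; B. Ganchev, A. Houppe and N. P. Warner, "Elliptical and purely NS superstrata," arXiv:2207.04060.

[14] "Asymptotically flat (1,m,n) superstrata: a farewell to AdS," arXiv:2301.10329.

[15] S. Giusto and R. Russo, "Perturbative superstrata," arXiv:1211.1957.

[16] "BPS fivebrane stars and BTZ black holes," arXiv:2512.08729.

[17] O. Lunin, S. D. Mathur and D. Turton, "Adding momentum to supersymmetric geometries," arXiv:1208.1770.

[18] L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D **17** (1978) 1583.

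[19] A. Tyukov, R. Walker and N. P. Warner, "The structure of BPS equations for ambi-polar microstate geometries," arXiv:1807.06596.

[20] R. Jackiw, C. Nohl and C. Rebbi, Phys. Rev. D **15** (1977) 1642; C. G. Callan, J. A. Harvey and A. Strominger, Nucl. Phys. B **359** (1991) 611.

[21] L. Hörmander, Acta Math. **119** (1967) 147; L. P. Rothschild and E. M. Stein, Acta Math. **137** (1976) 247.

[22] I. Bena, P. Heidmann and D. Turton, "AdS$_2$ holography: mind the cap," arXiv:1806.02834, Appendix A.2.
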